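\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\re}{\mathbin{\upharpoonright}}
\newcommand{\Add}{\mathrm{Add}}

\title[A short proof of tail cone Halpern-L\"auchli]{A short proof of the tail cone Halpern-L\"auchli theorem and its polarized partition relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved a tail cone version of the Halpern-L\"auchli theorem, and an optimal polarized partition relation for the $\kappa$-saturated linear order of size $\kappa$, assuming that $\kappa$ is measurable after adding sufficiently many Cohen subsets of $\kappa$. We give short self-contained proofs of both theorems. In dimension $d$, we follow a single $d$-tuple of generic branches and reflect it into $d$ elementary submodels. This removes the Erd\H{o}s-Rado theorem and the higher-dimensional $\Delta$-system lemma from the argument. It also shows that $\kappa^{+d}$ Cohen subsets suffice in dimension $d$, whatever the cardinal arithmetic above $\kappa$.
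\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, definitions and preliminaries}

Throughout, $\kappa$ is a strongly inaccessible cardinal. A linear order is \emph{$\kappa$-saturated} if it has a point strictly between any two of its subsets $A<B$ of size less than $\kappa$. Let $<_{lex}$ be the linear order on $2^{<\kappa}$ in which every $s$ comes after all extensions of $s^\frown 0$ and before all extensions of $s^\frown 1$. The order $\mathbb{Q}_\kappa=(2^{<\kappa},<_{lex})$ is $\kappa$-saturated \cite[Lemma 1.7]{DLM}, and by back-and-forth it is the only such order of size $\kappa$. Its order type is written $\eta_\kappa$. Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Zhang {\cite[Theorem 1.1]{Zhang}}]\label{main}
Let $d\in\omega$, and let $\lambda$ be an infinite cardinal such that $\lambda\to(\kappa)^{2d}_{2^\kappa}$. If $d=1$, allow also $\lambda=(2^\kappa)^+$. If $\Add(\kappa,\lambda)$ forces that $\kappa$ is measurable, then for $n=d+1$ we have
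\begin{equation}\label{polarized}
\begin{pmatrix}\eta_\kappa\\ \vdots\\ \eta_\kappa\end{pmatrix}
\to
\begin{pmatrix}\eta_\kappa\\ \vdots\\ \eta_\kappa\end{pmatrix}^{\overbrace{\scriptstyle 1,\dots,1}^{n}}_{<\kappa,\,n!}
\end{equation}
and the relation fails when $n!$ is replaced by $n!-1$.
\end{thm}

Relation (\ref{polarized}) says that every coloring of $\mathbb{Q}_\kappa^n$ with fewer than $\kappa$ colors takes at most $n!$ values on some product of $n$ sets of order type $\eta_\kappa$. For the rationals this is due to Galvin when $n=2$ and to Laver \cite{Laver} in general. Laver's proof uses the theorem of Halpern and L\"auchli \cite{HL} on products of trees, and Zhang's uses a \emph{tail cone} version of it \cite[Theorem 3.1]{Zhang}, which treats $\kappa$ colorings at once. We prove the tail cone version as well. It concerns the following trees.

\begin{definition}
Let $(T,\prec)$ be a tree. We write $T(\xi)$ for its $\xi$-th level and $t\re\xi$ for the node of $T(\xi)$ that is $\preceq t$. The tree is \emph{nice} if
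\begin{itemize}
\item it has a single root and its levels have size less than $\kappa$;
\item all its maximal chains have order type $\kappa$;
\item a node on a limit level is determined by its predecessors;
\item it is perfect, that is, every node has two incomparable extensions.
\end{itemize}
\end{definition}

A nice tree has size $\kappa$, and each of its chains of size less than $\kappa$ has a least upper bound.

\begin{definition}\label{strong}
Let $T$ be nice and let $\langle a_\xi:\xi<\kappa\rangle$ be a strictly increasing sequence in $\kappa$. Put $\sigma_\xi=\sup\{a_\eta+1:\eta<\xi\}$. A \emph{strong subtree} of $T$ with \emph{level set} $\{a_\xi:\xi<\kappa\}$ is a set $S=\bigcup_{\xi<\kappa}S(\xi)$, where $S(\xi)\subset T(a_\xi)$ consists of exactly one extension of each node in
\[
\{b\in T(\sigma_\xi): b\re a_\eta\in S(\eta)\text{ for all }\eta<\xi\}.
\]
\end{definition}

Note that $\sigma_0=0$, $\sigma_{\xi+1}=a_\xi+1$ and $\sigma_\xi\geq\xi$. So $S$ has one root, each immediate successor in $T$ of a node of $S(\xi)$ has exactly one extension in $S(\xi+1)$, and branches of $S$ continue uniquely at limit levels. See Remark \ref{perfect} regarding perfectness of $S$.

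Harrington found a forcing proof of the Halpern-L\"auchli theorem, in which tuples of Cohen generic branches are colored by their limit colors along an ultrafilter (see \cite{TF}). Shelah \cite{Shelah} lifted it to a large cardinal. The method was developed further by D\v{z}amonja, Larson and Mitchell \cite{DLM}, Dobrinen and Hathaway \cite{DH}, Zhang \cite{Zhang}, and Dobrinen and Shelah \cite{DS}. For trees of height $\omega$ it was recast by Lambie-Hanson and Zucker \cite{LZ} and by Stefanovi\'c \cite{Stef}. The usual procedure attaches a condition or a support to every $d$-tuple of Cohen coordinates, and makes these uniform by a partition theorem or a $\Delta$-system argument. For the tail cone version, Zhang needs a refinement of a lemma of Shelah, which gives a $d$-dimensional $\Delta$-system of supports of size at most $\kappa$ together with isomorphisms that respect the forcing relation and the intersections of the supports. Conditions are then copied along these isomorphisms at every stage of his construction.

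We do not make anything uniform. All our conditions speak about one fixed tuple $(\alpha_0,\dots,\alpha_{d-1})$ of coordinates. It comes with elementary submodels $M_0,\dots,M_{d-1}$ such that $M_j$ contains every $\alpha_k$ except $\alpha_j$. When many branches are needed at once, we obtain them by reflecting each $\alpha_j$ into $M_j$. They serve only to find the next level of the subtrees and are then discarded, so no isomorphisms are needed.

The forcing and the use of the ultrafilter are those of Harrington and Shelah. Carrying a decreasing family of conditions indexed by level sequences is taken from \cite{Zhang}. The choice of the $\alpha_j$ imitates the proof of Kuratowski's free set theorem \cite{Kur}, and each reflection is the familiar amalgamation of a Cohen condition with an extension of its restriction to an elementary submodel. The passage from trees to linear orders is an induction on the number of heights in the spirit of Milliken \cite{Mil}, Laver \cite{Laver} and Zhang \cite{Zhang}. We shorten it by considering only tuples whose passing numbers are $0$, a device known from proofs of Devlin's theorem \cite{Devlin}.

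In Section \ref{TailCone} we prove the tail cone theorem for $d$ trees from $\lambda\geq\kappa^{+d}$. In Section \ref{Orders} we deduce Theorem \ref{main}. For $d\geq1$ its hypothesis gives $\lambda\geq\kappa^{+(d+1)}$, so the tail cone theorem is available for $d+1$ trees. Hence we need neither Zhang's step from dimension $d$ to dimension $d+1$ nor the equivalences from \cite{DH} on which that step rests.

We close the section with some notation and two standard facts, which are proved in Appendix \ref{Standard}.

\begin{notation}
A tuple is written $\bar t$ and its $j$-th entry $t_j$. A \emph{level sequence} is a tuple of nodes of equal height. In $\bar t\re\xi$, the entries of height greater than $\xi$ are restricted to $\xi$ and the others are unchanged. In a forcing, $q\leq p$ means that $q$ is stronger. As usual, $\Add(\kappa,\lambda)$ is the ${<}\kappa$-support product of $\lambda$ copies of $2^{<\kappa}$.
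\end{notation}

\begin{fact}\label{Cohen}
A ${<}\kappa$-support product of $\lambda$ nice trees, with higher nodes being stronger, is forcing equivalent to $\Add(\kappa,\lambda)$.
\end{fact}

\begin{fact}\label{size}
If $d\geq1$ and $\lambda$ is as in Theorem \ref{main}, then $\lambda\geq\kappa^{+(d+1)}$.
\end{fact}

\section{Tail cone homogeneity by reflection}\label{TailCone}

\begin{thm}\label{tc}
Let $1\leq d<\omega$ and $\lambda\geq\kappa^{+d}$, and suppose that $\Add(\kappa,\lambda)$ forces that $\kappa$ is measurable. Let $T_j$ be a nice tree for $j<d$, and let $f_i:\prod_{j<d}T_j\to\delta_i$ with $\delta_i<\kappa$ for $i<\kappa$. Then there are strong subtrees $S_j\subset T_j$ with a common level set $\{a_\xi:\xi<\kappa\}$ such that
\begin{equation}\label{goal}
f_i(\bar t)=f_i(\bar t\re a_\eta)\quad\text{whenever }\eta\leq\xi<\kappa,\ \bar t\in\prod_{j<d}S_j(\xi)\text{ and }i\leq\sigma_\eta.
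\end{equation}
\end{thm}

\begin{remark}
Taking $\eta=i+1$ in (\ref{goal}) gives Zhang's principle $HL^{tc}(d,{<}\kappa,\kappa)$, and taking $\eta=i$ gives its formulation in \cite{DH2}. By Fact \ref{size}, the hypothesis of \cite[Theorem 3.1]{Zhang} implies ours.
\end{remark}

\begin{remark}\label{perfect}
The wording of the definition in \cite{Zhang} also asks strong subtrees to be perfect. This is automatic when every node of $T$ has at least two immediate successors, as in $2^{<\kappa}$. For arbitrary nice trees it has to be omitted, there as well as here. Indeed, let $T$ have at most one splitting node on each level, and color each node according to whether it splits. Every cone of a perfect strong subtree contains a splitting node, and of two successors of that node in the subtree at most one splits. So no such cone is monochromatic.
\end{remark}

Fix the data of Theorem \ref{tc}. For $j<d$ let $I_j=\kappa^{+(j+1)}\setminus\kappa^{+j}$, and let $I=\prod_{j<d}I_j$. Let $\bP$ be the ${<}\kappa$-support product, indexed by $\lambda$, whose factor at $\nu$ is $T_j$ if $\nu\in I_j$, and is $T_0$ if $\nu$ lies in no $I_j$. Thus a condition $p$ assigns a node $p(\nu)$ to every $\nu<\lambda$, and its \emph{support}, the set of $\nu$ for which $p(\nu)$ is not the root, has size less than $\kappa$. A decreasing sequence of length less than $\kappa$ has a greatest lower bound, computed coordinatewise. Let $\dot c_\nu(\chi)$ name the node of height $\chi$ on the generic branch at coordinate $\nu$.

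By Fact \ref{Cohen} there is a $\bP$-name $\dot U$ for a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. For $i<\kappa$ and $\bar\gamma\in I$, let $\dot\tau_i(\bar\gamma)$ name the unique color $\epsilon<\delta_i$ such that
\[
\{\chi<\kappa: f_i(\dot c_{\gamma_0}(\chi),\dots,\dot c_{\gamma_{d-1}}(\chi))=\epsilon\}\in\dot U.
\]
Let $F=\{(q,\bar\gamma,i,\epsilon): q\Vdash\dot\tau_i(\bar\gamma)=\epsilon\}$.

Take a sufficiently large regular $\theta$. Hausdorff's formula gives $(\kappa^{+j})^{<\kappa}=\kappa^{+j}$ for all finite $j$. So for $j=d-1,\dots,0$, in this order, we can choose $M_j\prec H(\theta)$ and $\alpha_j$ such that
\begin{itemize}
\item $M_j$ has size $\kappa^{+j}$, includes $\kappa^{+j}$, and is closed under ${<}\kappa$-sequences;
\item $\kappa$, $\lambda$, $\bP$, $F$ and all the $T_k$ and $I_k$ belong to $M_j$;
\item $M_k,\alpha_k\in M_j$ for all $k>j$;
\item $\alpha_j\in I_j\setminus M_j$.
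\end{itemize}
If $k<j$ then $\alpha_k\in\kappa^{+j}\subset M_j$. Therefore
\begin{equation}\label{free}
\alpha_k\in M_j\iff k\neq j.
\end{equation}
Every element of $M_j$ of size at most $\kappa$ is a subset of $M_j$. In particular each $T_k$ is a subset of $M_j$.

\begin{definition}
Let $B_j\subset T_j$ be nonempty sets of size less than $\kappa$, for $j<d$. For $k\leq d$ put $B^k=\prod_{k\leq j<d}B_j$. An array $p=\langle p_{\bar t}:\bar t\in B^k\rangle$ of conditions in $\bP$ is \emph{coherent} if, for each $\nu<\lambda$,
\[
p_{\bar t}(\nu)\text{ depends only on those entries }t_j\text{ for which }\nu\notin M_j.
\]
Let $\bA_k$ be the set of coherent arrays on $B^k$, ordered entrywise.
\end{definition}

Coherence is a separate requirement at each $\nu$. It is preserved by greatest lower bounds, so $\bA_k$ is ${<}\kappa$-closed. The set $B^d$ contains only the empty tuple, so $\bA_d$ is just $\bP$. In the next two lemmas the sets $B_j$ are fixed.

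\begin{lem}\label{decide}
If $D\subset\bP$ is dense open, then every $p\in\bA_0$ has an extension in $\bA_0$ with all entries in $D$.
\end{lem}

\begin{proof}
By closure it is enough to move a single entry $p_{\bar b}$ into $D$. Take $q\leq p_{\bar b}$ in $D$ and define
\[
p'_{\bar t}(\nu)=\begin{cases}
q(\nu)&\text{if }t_j=b_j\text{ for all $j$ such that }\nu\notin M_j,\\
p_{\bar t}(\nu)&\text{otherwise.}
\end{cases}
\]
This array is coherent and $p'_{\bar b}=q$. In the first case $p_{\bar t}(\nu)=p_{\bar b}(\nu)\preceq q(\nu)$, so $p'\leq p$.
\end{proof}

The entries of a coherent array may be incompatible, and may force contradictory statements about $\bar\alpha$. The next lemma finds one condition that forces all of these statements, each about its own point of a grid.

\begin{lem}\label{reflect}
For $\bar t\in B^0$ let $R_{\bar t}(q;\bar\gamma)$ be a relation on $\bP\times I$ that remains true when $q$ is strengthened, and suppose that $\langle R_{\bar t}:\bar t\in B^0\rangle$ belongs to every $M_j$. Let $p\in\bA_0$ satisfy $R_{\bar t}(p_{\bar t};\bar\alpha)$ for all $\bar t\in B^0$. Then there are $q\in\bP$ and functions $\beta_j:B_j\to I_j$ such that
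\[
R_{\bar t}(q;\beta_0(t_0),\dots,\beta_{d-1}(t_{d-1}))\quad\text{for all }\bar t\in B^0.
\]
\end{lem}

\begin{proof}
By recursion on $k\leq d$ we find $p^k\in\bA_k$ and $\beta_0,\dots,\beta_{k-1}$ such that
\begin{equation}\label{step}
R_{\bar t}\bigl(p^k_{(t_k,\dots,t_{d-1})};\ \beta_0(t_0),\dots,\beta_{k-1}(t_{k-1}),\alpha_k,\dots,\alpha_{d-1}\bigr)\quad\text{for all }\bar t\in B^0.
\end{equation}
We start with $p^0=p$, and $q$ will be $p^d$. Suppose that (\ref{step}) holds for some $k<d$. For $b\in B_k$, let $D_b$ be the set of those $r\in\bA_{k+1}$ for which there is $\gamma\in I_k$ such that
\[
R_{\bar t}\bigl(r_{(t_{k+1},\dots,t_{d-1})};\ \beta_0(t_0),\dots,\beta_{k-1}(t_{k-1}),\gamma,\alpha_{k+1},\dots,\alpha_{d-1}\bigr)
\]
for all $\bar t\in B^0$ with $t_k=b$. The set $D_b$ is open in $\bA_{k+1}$. It contains the slice $s^b=\langle p^k_{b^\frown\bar u}:\bar u\in B^{k+1}\rangle$, as witnessed by $\gamma=\alpha_k$.

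Both $\bA_{k+1}$ and $D_b$ belong to $M_k$, since the parameters in their definitions do. For $M_j$ and $\alpha_j$ with $j>k$ this was arranged above. The sets $B_j$, and the functions $\beta_j\subset T_j\times\kappa^{+k}$ with $j<k$, are subsets of $M_k$ of size less than $\kappa$.

Because $p^k$ is coherent, the slices $s^b$ agree with each other at all coordinates $\nu\in M_k$. Let $r^*\in\bA_{k+1}$ take these common values at $\nu\in M_k$, and the root at all other $\nu$. By the closure of $M_k$ we have $r^*\in M_k$.

We claim that each $D_b$ is dense below $r^*$. By elementarity it suffices to consider an $r\leq r^*$ that lies in $M_k$. The entries of $r$ then have their supports inside $M_k$. Form the array that agrees with $r$ at coordinates in $M_k$ and with $s^b$ at the other coordinates. It is coherent and extends both $r$ and $s^b$. Hence it is an extension of $r$ in $D_b$, as claimed.

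Since $|B_k|<\kappa$ and $\bA_{k+1}$ is ${<}\kappa$-closed, there is $p^{k+1}\in\bigcap_{b\in B_k}D_b$. Let $\beta_k(b)$ be a witness to $p^{k+1}\in D_b$. Then (\ref{step}) holds for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tc}]
By recursion on $\xi<\kappa$ we construct $a_\xi$, the sets $S_j(\xi)$, and a coherent array $p^\xi$ on $\prod_{j<d}S_j(\xi)$. For every $\bar t$ in this product we require:
\begin{enumerate}[label=(\alph*)]
\item\label{Ia} $p^\xi_{\bar t}(\alpha_j)=t_j$ for all $j<d$;
\item\label{Ib} $p^\xi_{\bar t}\leq p^\eta_{\bar t\re a_\eta}$ for all $\eta<\xi$;
\item\label{Ic} $p^\xi_{\bar t}\Vdash\dot\tau_i(\bar\alpha)=f_i(\bar t)$ for all $i\leq\sigma_\xi$.
\end{enumerate}
This will prove the theorem. For if $\eta\leq\xi$ and $i\leq\sigma_\eta$, then by \ref{Ib} and \ref{Ic} the condition $p^\xi_{\bar t}$ forces $\dot\tau_i(\bar\alpha)$ to equal both $f_i(\bar t)$ and $f_i(\bar t\re a_\eta)$.

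Stage $\xi$ is the same whether $\xi$ is zero, a successor or a limit. Let
\[
B_j=\{b\in T_j(\sigma_\xi): b\re a_\eta\in S_j(\eta)\text{ for all }\eta<\xi\}.
\]
This set has size less than $\kappa$. It is nonempty, because the earlier levels obey Definition \ref{strong}, so that a chain can be continued through all of them.

\emph{Deciding the colors.} For $\bar b\in B^0$, take the greatest lower bound of the decreasing sequence $\langle p^\eta_{\bar b\re a_\eta}:\eta<\xi\rangle$, which is the trivial condition if $\xi=0$. Raise its value at each $\alpha_j$ to $b_j$. By \ref{Ia} this strengthens the condition. The resulting array is coherent, since every $p^\eta$ is coherent and $\alpha_j\notin M_j$. By Lemma \ref{decide} and the closure of $\bP$, it has a coherent extension $p$ such that, for suitable ordinals $g(\bar b,i)<\delta_i$,
\[
p_{\bar b}\Vdash\dot\tau_i(\bar\alpha)=g(\bar b,i)\quad\text{for all }\bar b\in B^0\text{ and }i\leq\sigma_\xi.
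\]
By coherence and (\ref{free}), the node $p_{\bar b}(\alpha_j)$ depends only on $b_j$. Call it $u_j(b_j)$. It extends $b_j$.

\emph{Finding the next level.} Let $R_{\bar b}(q;\bar\gamma)$ say that $q(\gamma_j)\succeq u_j(b_j)$ for all $j<d$, and that $q\Vdash\dot\tau_i(\bar\gamma)=g(\bar b,i)$ for all $i\leq\sigma_\xi$. The functions $g$ and $u_j$ have size less than $\kappa$, so they belong to all the models. As $F$ does too, so does the sequence of these relations. Take $q$ and $\beta_0,\dots,\beta_{d-1}$ from Lemma \ref{reflect}.

There are fewer than $\kappa$ pairs $(\bar b,i)$ to consider, and $\dot U$ is forced to be nonprincipal and $\kappa$-complete. So there are $q'\leq q$ and $\chi<\kappa$, with $\chi$ above the heights of all the nodes $u_j(b)$, such that
\[
q'\Vdash f_i\bigl(\dot c_{\beta_0(b_0)}(\chi),\dots,\dot c_{\beta_{d-1}(b_{d-1})}(\chi)\bigr)=g(\bar b,i)
\]
for all $\bar b\in B^0$ and $i\leq\sigma_\xi$. We may assume that each node $q'(\beta_j(b))$ has height at least $\chi$. Put $v_j(b)=q'(\beta_j(b))\re\chi$ for $b\in B_j$. Then $b\preceq u_j(b)\preceq v_j(b)$, and
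\begin{equation}\label{colors}
f_i(v_0(b_0),\dots,v_{d-1}(b_{d-1}))=g(\bar b,i)\quad\text{for all }\bar b\in B^0\text{ and }i\leq\sigma_\xi,
\end{equation}
since this is a statement about the ground model that is forced by $q'$.

Set $a_\xi=\chi$ and $S_j(\xi)=\{v_j(b):b\in B_j\}$. This set has exactly one extension of each node of $B_j$, as Definition \ref{strong} demands. For $\bar t=(v_0(b_0),\dots,v_{d-1}(b_{d-1}))$, obtain $p^\xi_{\bar t}$ from $p_{\bar b}$ by raising the value at each $\alpha_j$ from $u_j(b_j)$ to $t_j$. The array $p^\xi$ is coherent, again because $\alpha_j\notin M_j$. Requirements \ref{Ia} and \ref{Ib} hold by construction, and \ref{Ic} follows from (\ref{colors}) and the choice of $p$.
\end{proof}

\section{The polarized partition relation for $\mathbb{Q}_\kappa$}\label{Orders}

In this section fix $n\geq1$, and assume that the conclusion of Theorem \ref{tc} holds for $n$ trees. All tuples are in $(2^{<\kappa})^n$, all colorings have fewer than $\kappa$ colors, and $|x|$ is the height of $x$.

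\begin{definition}
An \emph{embedding} is a sequence $\bar e=\langle e_j:j<n\rangle$ of maps from $2^{<\kappa}$ to $2^{<\kappa}$ such that, for some strictly increasing sequence $\langle a_\xi:\xi<\kappa\rangle$ and all $j<n$,
\[
|e_j(x)|=a_{|x|}\qquad\text{and}\qquad x^\frown i\preceq y\ \Longrightarrow\ e_j(x)^\frown i\preceq e_j(y).
\]
We write $\bar e(\bar x)=\langle e_j(x_j):j<n\rangle$.
\end{definition}

The implication shows that each $e_j$ preserves $<_{lex}$. Embeddings are closed under composition and satisfy $\bar e(\bar x\re\xi)=\bar e(\bar x)\re a_\xi$. Strong subtrees $S_j\subset2^{<\kappa}$ with a common level set give an embedding in which $e_j$ maps $2^\xi$ onto $S_j(\xi)$. Namely, $e_j(\emptyset)$ is the root of $S_j$, the node $e_j(x^\frown i)$ is the extension of $e_j(x)^\frown i$ on the next level of $S_j$, and at limits we take the unique continuation.

\begin{definition}
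The \emph{pattern} of $\bar x$ is the set $\{(i,j):|x_i|<|x_j|\}$. The tuple is \emph{null} if $x_j(|x_i|)=0$ for all $(i,j)$ in its pattern. If $\bar x$ is not a level sequence, then $h(\bar x)$ is the second largest element of $\{|x_j|:j<n\}$, and we put
\[
top(\bar x)=\{j<n:|x_j|>h(\bar x)\},\qquad \bar x^-=\bar x\re h(\bar x).
\]
\end{definition}

Embeddings preserve patterns, send null tuples to null tuples, and commute with $\bar x\mapsto\bar x^-$.

\begin{lem}\label{cut}
For every coloring $f$ there is an embedding $\bar e$ such that $f'=f\circ\bar e$ is constant on level sequences and satisfies $f'(\bar x)=f'(\bar x\re(h(\bar x)+1))$ for all other $\bar x$.
\end{lem}

\begin{proof}
For $i<\kappa$, let $f_i(\bar t)$ be the following function. It takes a partial map $s$ from $n$ to $2^{\leq i}$, replaces $t_j$ by $s(j)$ for every $j\in\operatorname{dom}(s)$, and returns the $f$-color of the resulting tuple. As $\kappa$ is inaccessible, $f_i$ has fewer than $\kappa$ values. Take strong subtrees satisfying (\ref{goal}), and let $\bar e$ be the associated embedding.

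The case $i=\eta=0$ of (\ref{goal}), evaluated at the empty map, shows that $f'$ is constant on level sequences. Let $\bar x$ be any other tuple and let $h=h(\bar x)$. Choose a level sequence $\bar z$ that agrees with $\bar x$ on $top(\bar x)$. Since $a_h\leq\sigma_{h+1}$, we have
\[
f_{a_h}(\bar e(\bar z))=f_{a_h}(\bar e(\bar z\re(h+1))).
\]
Evaluating both sides at $s=\langle e_j(x_j):j\notin top(\bar x)\rangle$ gives $f'(\bar x)=f'(\bar x\re(h+1))$.
\end{proof}

\begin{lem}\label{null}
For every $k\geq1$ and every coloring $f$ there is an embedding $\bar e$ such that, on null tuples with at most $k$ different heights, $f\circ\bar e$ depends only on the pattern.
\end{lem}

\begin{proof}
We use induction on $k$, for all colorings at once. After composing with an embedding, we may assume that $f$ has the two properties of $f'$ in Lemma \ref{cut}. This settles the case $k=1$, so let $k>1$.

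For $w\subset n$, let $\bar y^w$ be the result of appending $0$ to $y_j$ for each $j\in w$. Define a new coloring by $g(\bar y)=\langle f(\bar y^w):w\subset n\rangle$. If $\bar x$ is null and is not a level sequence, then $\bar x\re(h(\bar x)+1)=(\bar x^-)^{top(\bar x)}$, and so
\[
f(\bar x)=g(\bar x^-)(top(\bar x)).
\]
Let $\bar e$ be given by the induction hypothesis for $g$ and $k-1$. Applying the last equation to $\bar e(\bar x)$, we get
\[
f(\bar e(\bar x))=g(\bar e(\bar x^-))(top(\bar x)).
\]
If $\bar x$ has at most $k$ heights, then $\bar x^-$ is null and has at most $k-1$ heights. The pattern of $\bar x$ determines $top(\bar x)$ and the pattern of $\bar x^-$. Hence it determines $f(\bar e(\bar x))$. On level sequences $f\circ\bar e$ is constant because $f$ is.
\end{proof}

\begin{thm}\label{orders}
The conclusion of Theorem \ref{tc} for $n$ trees implies (\ref{polarized}).
\end{thm}

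\begin{proof}
Given a coloring $f$, take $\bar e$ from Lemma \ref{null} with $k=n$. Every ordinal has a unique form $n\cdot\xi+j$ with $j<n$. Call $j$ its residue. For $s\in2^\xi$ and $j<n$, let $\varphi_j(s)$ be the sequence of length $n\cdot\xi+j$ that has value $s(\eta)$ at $n\cdot\eta+j$ for each $\eta<\xi$, and value $0$ elsewhere.

If $s^\frown i\preceq s'$ then $\varphi_j(s)^\frown i\preceq\varphi_j(s')$. So $\varphi_j$ preserves $<_{lex}$, and its range $X_j$ has order type $\eta_\kappa$. A member of $X_j$ has a height of residue $j$ and vanishes at all ordinals of other residues. Thus every tuple in $\prod_{j<n}X_j$ is null and has $n$ different heights. There are $n!$ patterns with $n$ different heights. Therefore $f$ takes at most $n!$ values on the product of the sets $e_j[X_j]$, each of which has order type $\eta_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
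Suppose that $d\geq1$. By Fact \ref{size}, Theorem \ref{tc} applies to $d+1$ trees, and Theorem \ref{orders} gives (\ref{polarized}).

The case $d=0$ needs no hypothesis on $\lambda$. Let $f:\mathbb{Q}_\kappa\to\delta$ with $\delta<\kappa$. By saturation, the intersection of a decreasing sequence of fewer than $\kappa$ nonempty open intervals contains such an interval. If no color were dense in any interval, we could shrink an interval $\delta$ times, omitting one more color each time, and reach a point with no color. So some color is dense in some interval. Its points in that interval form a $\kappa$-saturated order, which has type $\eta_\kappa$.

For the negative relation we use the usual coloring. Well-order $\mathbb{Q}_\kappa$ in type $\kappa$, and color each $n$-tuple by a permutation that sorts its entries. Sets of size $\kappa$ are unbounded in this well-order, so every product of $n$ such sets receives all $n!$ colors.
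\end{proof}

\begin{remark}
Zhang \cite[Section 4]{Zhang} shows that tail cone homogeneity for $d$ trees already implies (\ref{polarized}) for $n=d+1$. We have neither used nor reproved this implication. Together with Theorem \ref{tc}, it lowers the requirement on $\lambda$ in Theorem \ref{main} from the $\kappa^{+(d+1)}$ used above to $\kappa^{+d}$.
\end{remark}

\appendix

\section{Proofs of Facts \ref{Cohen} and \ref{size}}\label{Standard}

\begin{proof}[Proof of Fact \ref{Cohen}]
It is enough to show that every nice tree $T$ has a dense subset that contains the root and is isomorphic to $\kappa^{<\kappa}$. Since $2^{<\kappa}$ is nice, the two products then have isomorphic dense subsets.

Above any node we can build a chain of length $\kappa$ and split off a node at each step. So above any node there is a maximal antichain of size $\kappa$. Define $\psi:\kappa^{<\kappa}\to T$ by sending $\emptyset$ to the root, letting $\langle\psi(s^\frown i):i<\kappa\rangle$ enumerate such an antichain above $\psi(s)$ without repetition, and taking least upper bounds at limits. Then $\psi$ is an isomorphism onto its range. Suppose that no value of $\psi$ extends $t$. Using the maximality of the antichains, we recursively find an increasing sequence of nodes $s_\xi\in\kappa^\xi$ with $\psi(s_\xi)\prec t$ for all $\xi<\kappa$. This is impossible, because $t$ has height less than $\kappa$.
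\end{proof}

\begin{proof}[Proof of Fact \ref{size}]
If $d=1$ and $\lambda=(2^\kappa)^+$, then $\lambda\geq\kappa^{++}$. Otherwise $\lambda\to(\kappa)^{2d}_{2^\kappa}$, and we use the shift colorings of Erd\H{o}s and Hajnal \cite{EH}. Call a coloring $c$ of $[\lambda]^m$ \emph{proper} if $c(\gamma_0,\dots,\gamma_{m-1})\neq c(\gamma_1,\dots,\gamma_m)$ whenever $\gamma_0<\dots<\gamma_m$.

Suppose that $c$ is proper and that its colors are subsets of an infinite cardinal $\mu$. Color $(\gamma_0,\dots,\gamma_m)$ by the least ordinal that belongs to exactly one of $c(\gamma_0,\dots,\gamma_{m-1})$ and $c(\gamma_1,\dots,\gamma_m)$, together with a bit telling whether it belongs to the first or the second. This is a coloring of $[\lambda]^{m+1}$ with $\mu$ colors. It is proper: if $(\gamma_0,\dots,\gamma_m)$ and $(\gamma_1,\dots,\gamma_{m+1})$ had the same color, the ordinal would lie both inside and outside $c(\gamma_1,\dots,\gamma_m)$.

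Write $\beth_0(\kappa)=\kappa$ and $\beth_{m+1}(\kappa)=2^{\beth_m(\kappa)}$. If $\lambda\leq\beth_{2d}(\kappa)$, start with an injective coloring of $[\lambda]^1$ and apply the above step $2d-1$ times. The result is a proper coloring of $[\lambda]^{2d}$ with $2^\kappa$ colors. It has no homogeneous set of size $2d+1$, contrary to the partition relation. Hence $\lambda>\beth_{2d}(\kappa)\geq\kappa^{+d}$.
\end{proof}

\end{document}
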